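\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Partition probabilities of dependent normalized completely random measures via Poisson colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference with dependent normalized completely random measures rests on the law of the partition that ties induce on two partially exchangeable samples. Lijoi, Nipoti and Pr\"unster determined this law under Griffiths--Milne dependence. We give a short, elementary proof of their formula under the same assumptions. A Poisson count is attached to each pair formed by an observation and an atom, and the probability of one event is computed in two ways. Reading the array of counts by rows gives a weighted partition probability. Reading it by columns gives the probability that $k+1$ independent Poisson variables equal $1,\ldots,1,0$, where $k$ is the number of clusters. A gamma integral completes the proof. No differentiation, shrinking sets, Palm calculus or combinatorial enumeration is needed.

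\medskip\noindent
\emph{Keywords:} colouring theorem; completely random measure; dependent Poisson processes; partially exchangeable random partition; Poissonization.
\end{abstract}

\section{Introduction}

Since the work of MacEachern \cite{mac}, dependent random probability measures have become a standard means of sharing information across related samples in Bayesian nonparametrics. One way to build them is to normalize dependent \emph{completely random measures} (CRMs), thus extending the exchangeable construction of \cite{rlp}. Lijoi, Nipoti and Pr\"unster \cite{lnp} do so starting from the bivariate Poisson processes of Griffiths and Milne \cite{gm}, so that each of two CRMs is the sum of a common and an idiosyncratic component. Their central result, \cite[Proposition~2]{lnp}, is a closed form for the \emph{partially exchangeable partition probability function} (pEPPF), on which their sampling schemes are based. The present paper gives a simpler proof of it.

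\subsection{Earlier derivations of partition probabilities}

Three methods are available for formulas of this kind. The first is analytic and is the one followed in \cite{lnp}; see \cite{jlp} for the exchangeable case and \cite{lxx} for general vectors of CRMs. The distinct values are placed in small disjoint sets, and the resulting mixed moments are written as derivatives of a Laplace transform. These are expanded by the univariate and multivariate Fa\`a di Bruno formulas, and the remainders are removed by shrinking the sets to points.

The second method, the shortest known to us, is Palm calculus. It goes back to Perman, Pitman and Yor \cite{ppy}, Pitman \cite[Lemma~5 and Corollary~6]{pit} and James \cite{james05}, and is used with several samples in \cite{cacp}. The partition probability is written as an expected sum over $k$-tuples of distinct atoms, which is evaluated by the multivariate Mecke equation \cite[Theorem~4.4]{lp}. Once that equation is granted, only a few lines remain. However, it is the equation itself that turns the sum into a product over clusters, and it is in turn established by proving the univariate Mecke equation and then arguing by induction on $k$.

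The third method, which is the closest to ours, is mixed Poisson sampling. See Zhou, Favaro and Walker \cite{zfw} and James \cite[Section~1.3]{james25}. The latter attributes this point of view to work of Pitman, which we know through that account. Here each sample draws a Poisson number of individuals from each atom, so that the sample size is random and the cluster sizes have a compound Poisson description. To return to a given partition of $n$ observations, one conditions on the sample size, converts cluster sizes into set partitions by Kolchin's representation, and integrates against the law of the $n$th arrival time.

\subsection{Aim and outline of the paper}

We borrow the Poisson counts from the third method, and the gamma integral from all three. Our one change is to give \emph{each observation}, rather than each sample, its own counts. A cluster is then recorded by the set of its members and not by its size, so different clusters can be treated as different colours even when their sizes agree. The product over clusters follows from the independence of the colour counts. There is no sum over distinct atoms to factorize, no multiplicity to count and no sample size to condition on. The colouring lemma we need is classical, and we include its proof, which is a single application of the Laplace functional. We have not found this argument in the literature, although formulas with one variable per index, similar to \eqref{eq:key} below, occur for the hitting scenarios of max-infinitely divisible processes \cite{de}.

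Section~\ref{sec:crm} describes the model and states the colouring lemma. Section~\ref{sec:pe} states the formula for the pEPPF and the identity that yields it. All proofs are in the Appendix.

\section{Dependent completely random measures}\label{sec:crm}

Let $P_0$ be a nonatomic probability measure on the Borel sets of a complete and separable metric space $\X$. Let $\rho\ge0$ be a measurable function on $\R^+=(0,\infty)$ such that
\begin{equation}\label{eq:rho}
\int_0^\infty \min(1,s)\rho(s)\,\dd s<\infty,\qquad \int_0^\infty\rho(s)\,\dd s=\infty .
\end{equation}
For $u>0$ and $q\ge1$, put
\[
\psi(u)=\int_0^\infty(1-\e^{-us})\rho(s)\,\dd s,\qquad
\tau_q(u)=\int_0^\infty s^q\e^{-us}\rho(s)\,\dd s .
\]
Fix $c>0$ and $z\in[0,1]$, and set $c_0=c(1-z)$ and $c_1=c_2=cz$. If $z$ is random, all statements hold conditionally on it, as in \cite{lnp}.

\begin{definition}[\cite{lnp}]
Let $\mu_0,\mu_1,\mu_2$ be independent CRMs, where $\mu_a$ has L\'evy intensity $c_a\rho(s)\,\dd s\,P_0(\dd x)$. For $i=1,2$, set
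\[
\tilde\mu_i=\mu_i+\mu_0,\qquad T_i=\tilde\mu_i(\X),\qquad \tilde p_i=\tilde\mu_i/T_i .
\]
The vector $(\tilde p_1,\tilde p_2)$ is called a \emph{GM-dependent normalized CRM}.
\end{definition}

The conditions \eqref{eq:rho} are the usual ones ensuring that $0<T_i<\infty$ almost surely \cite{rlp}. By the standard construction of a Poisson random measure with product intensity \cite{king}, we may take
\begin{equation}\label{eq:series}
\mu_a=\sum_{h:\,a_h=a}s_h\,\delta_{x_h},\qquad a=0,1,2 .
\end{equation}
Here the $y_h=(a_h,s_h)$, $h\ge1$, are the points of a Poisson random measure on $\Y=\{0,1,2\}\times\R^+$ with intensity $\nu(\{a\}\times\dd s)=c_a\rho(s)\,\dd s$. The $x_h$ are i.i.d.\ from $P_0$ and independent of $\by=(y_h)_{h\ge1}$. They are almost surely distinct because $P_0$ is nonatomic. We call $a_h$ the \emph{label} of the atom $x_h$.

The law of the Poisson random measure is specified by its Laplace functional, which we write as
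\begin{equation}\label{eq:laplace}
\E\Bigl[\prod_{h}g(y_h)\Bigr]=\exp\Bigl\{-\int_\Y(1-g)\,\dd\nu\Bigr\}
\end{equation}
for measurable $g\colon\Y\to(0,1]$. We shall use it only through the following form of the colouring theorem \cite[Chapter~5]{king}.

\begin{lemma}\label{lem:col}
Let $r_1,\ldots,r_J\ge0$ be measurable functions on $\Y$ with $\sum_j r_j\le1$ and $\lambda_j=\int r_j\,\dd\nu<\infty$. Given $\by$, let each point $y_h$, independently of the others, receive colour $j$ with probability $r_j(y_h)$ and stay blank with the remaining probability. Then the numbers $L_1,\ldots,L_J$ of points of each colour are independent Poisson variables with means $\lambda_1,\ldots,\lambda_J$.
\end{lemma}

\section{Partially exchangeable sequences}\label{sec:pe}

Let $n_1,n_2\ge1$ and $n=n_1+n_2$. Given $\mu_0,\mu_1,\mu_2$, let $X_1,\ldots,X_{n_1}$ and $Y_1,\ldots,Y_{n_2}$ be independent samples from $\tilde p_1$ and $\tilde p_2$, respectively. We index the first sample by $I_1=\{1,\ldots,n_1\}$ and the second by $I_2=\{n_1+1,\ldots,n\}$. Ties among the $n$ observations define a random partition $\tilde\pi$ of $\{1,\ldots,n\}$.

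\subsection{Partition probability function}

Fix a partition $\pi=\{B_1,\ldots,B_k\}$ of $\{1,\ldots,n\}$, with its $k=k_1+k_2+k_0$ blocks listed in the following order:
\begin{itemize}
\item[(a)] $k_1$ blocks contained in $I_1$, of sizes $\mathbf n^{(1)}=(n_{1,1},\ldots,n_{k_1,1})$;
\item[(b)] $k_2$ blocks contained in $I_2$, of sizes $\mathbf n^{(2)}=(n_{1,2},\ldots,n_{k_2,2})$;
\item[(c)] $k_0$ blocks meeting both sets, whose intersections with $I_i$ have sizes $\mathbf q^{(i)}=(q_{1,i},\ldots,q_{k_0,i})$.
\end{itemize}
The pEPPF is the probability of this particular partition,
\[
\Pi_k^{(n_1+n_2)}\bigl(\mathbf n^{(1)},\mathbf n^{(2)},\mathbf q^{(1)},\mathbf q^{(2)}\bigr)=\P[\tilde\pi=\pi].
\]

On the event $\{\tilde\pi=\pi\}$, each block inherits the label of the atom on which it falls. This label is $0$ or $1$ in case (a), $0$ or $2$ in case (b), and $0$ in case (c). Set $i_j=1$ if the $j$th block of type (a) has label $0$, and $i_j=0$ otherwise. Define $l_j$ in the same way for blocks of type (b). Then $\{\tilde\pi=\pi\}$ is the disjoint union of the events $F_{\bi,\bl}$ obtained by prescribing $\bi\in\{0,1\}^{k_1}$ and $\bl\in\{0,1\}^{k_2}$. We write $|\bi|$ and $|\bl|$ for the sums of the coordinates and agree that $0^0=1$.

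The first assertion below is Proposition~2 of \cite{lnp}.

\begin{proposition}\label{pr:main}
Let $(\tilde p_1,\tilde p_2)$ be a GM-dependent normalized CRM. For every partition $\pi$ as above,
\begin{equation}\label{eq:peppf}
\begin{aligned}
\P[\tilde\pi=\pi]
={}&\frac{c^k}{\Gamma(n_1)\Gamma(n_2)}\sum_{\bi,\bl}(1-z)^{k_0+|\bi|+|\bl|}\,z^{k_1+k_2-|\bi|-|\bl|}\\
&\times\int_0^\infty\!\!\int_0^\infty u^{n_1-1}v^{n_2-1}\e^{-cz[\psi(u)+\psi(v)]-c(1-z)\psi(u+v)}\\
&\qquad\times\prod_{j=1}^{k_1}\tau_{n_{j,1}}(u+i_jv)\prod_{j=1}^{k_2}\tau_{n_{j,2}}(l_ju+v)
\prod_{r=1}^{k_0}\tau_{q_{r,1}+q_{r,2}}(u+v)\,\dd u\,\dd v .
\end{aligned}
\end{equation}
Moreover, the term indexed by $(\bi,\bl)$, including the constant in front of the sum, equals $\P[F_{\bi,\bl}]$. Given $F_{\bi,\bl}$, the $k$ distinct values are i.i.d.\ from $P_0$.
\end{proposition}

The additional assertions give the joint law of partition, labels and distinct values that underlies the mixture model in \cite[Proposition~4]{lnp}. Note that the power of $1-z$ displayed there should be increased by $k_0$, as is needed for the terms to add up to \eqref{eq:peppf}.

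\subsection{A Poisson colouring identity}\label{sec:key}

It is convenient to describe each observation by the index of the atom it selects. For $m\in I_i$, put
\[
w_m(a,s)=s\,\ind_{\{0,i\}}(a),\qquad W_m=\sum_h w_m(y_h)=T_i .
\]
Given $\by$, let $H_1,\ldots,H_n$ be independent with
\[
\P[H_m=h\mid\by]=w_m(y_h)/W_m ,
\]
and let $(\by,H_1,\ldots,H_n)$ be independent of $(x_h)_{h\ge1}$. By \eqref{eq:series}, we may take the $m$th observation to be $x_{H_m}$. Since the $x_h$ are distinct, $\tilde\pi$ is the partition defined by the ties among $H_1,\ldots,H_n$.

\begin{proposition}\label{pr:key}
Let $D_1,\ldots,D_k$ be measurable subsets of $\Y$. Let $F$ be the event that $\tilde\pi=\pi$ and $y_{H_m}\in D_j$ whenever $m\in B_j$. For any $t_1,\ldots,t_n>0$, with $f=\sum_m t_mw_m$,
\begin{equation}\label{eq:key}
\E\Bigl[\ind_F\prod_{m=1}^n W_m\e^{-t_mW_m}\Bigr]
=\e^{-\int(1-\e^{-f})\,\dd\nu}\,\prod_{j=1}^k\int_{D_j}\e^{-f}\prod_{m\in B_j}w_m\,\dd\nu .
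\end{equation}
\end{proposition}

Up to the factor $t_1\cdots t_n$, both sides of \eqref{eq:key} are the probability that an array of Poisson counts, with a row for each observation and a column for each atom, displays the partition $\pi$.

\begin{example}
Take $\pi=\{\{1,3\},\{2,4\}\}$ and $D_1=D_2=\Y$. One of the arrays that display $\pi$ is
\[
\begin{pmatrix}
0&1&0&0&0&\cdots\\
0&0&0&1&0&\cdots\\
0&1&0&0&0&\cdots\\
0&0&0&1&0&\cdots
\end{pmatrix}.
\]
By rows, each observation selects exactly one atom, and the ties are those of $\pi$. By columns, the patterns $(1,0,1,0)$ and $(0,1,0,1)$ occur once each, and no other nonzero pattern occurs. The two patterns differ although the blocks have equal sizes, which is why no symmetry factor appears.
\end{example}

\begin{remark}
The proof of \eqref{eq:key} does not depend on the form of $\Y$, $\nu$ or the weights $w_m\ge0$, as long as $0<W_m<\infty$ almost surely. In particular, it covers $N$ samples indexed by $I_1,\ldots,I_N$ and driven by $\tilde\mu_i=\mu_i+\mu_0$, with $c_i=cz$ for $i=1,\ldots,N$. Take $D_j=\Y$ and $t_m=u_i/n_i$ for $m\in I_i$, and integrate as in Section~\ref{app:main}. With $|\bu|=\sum_iu_i$, this gives
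\begin{align*}
\P[\tilde\pi=\pi]=c^k\int_{(0,\infty)^N}&\e^{-cz\sum_i\psi(u_i)-c(1-z)\psi(|\bu|)}\\
&\times\prod_{j=1}^k\Bigl[(1-z)\tau_{|B_j|}(|\bu|)+z\sum_{i:\,B_j\subset I_i}\tau_{|B_j|}(u_i)\Bigr]
\prod_{i=1}^N\frac{u_i^{n_i-1}}{\Gamma(n_i)}\,\dd u_i .
\end{align*}
\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{lem:col}}

For $\theta_1,\ldots,\theta_J\in(0,1]$, condition on $\by$ and apply \eqref{eq:laplace} to $g=1-\sum_j(1-\theta_j)r_j$:
\[
\E\Bigl[\prod_{j}\theta_j^{L_j}\Bigr]=\E\Bigl[\prod_h g(y_h)\Bigr]=\prod_{j}\e^{-(1-\theta_j)\lambda_j}.
\]
This is the joint generating function of independent Poisson variables with means $\lambda_j$. \qed

\subsection{Proof of Proposition \ref{pr:key}}

Given $\by$, let $(C_{m,h})_{1\le m\le n,\,h\ge1}$ be an array of independent Poisson variables with means $t_mw_m(y_h)$. Let $G$ be the event that each row consists of a single $1$ and zeros, and that the positions of these $n$ ones satisfy the conditions that $F$ imposes on $H_1,\ldots,H_n$.

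\medskip\noindent\emph{By rows.} Given $\by$, row $m$ has a $1$ in position $h$ and zeros elsewhere with probability
\[
t_mw_m(y_h)\,\e^{-t_mW_m}=t_mW_m\e^{-t_mW_m}\;\P[H_m=h\mid\by].
\]
The rows are conditionally independent, and so are the $H_m$. Multiplying over $m$, summing over the allowed positions and taking expectations, we obtain
\begin{equation}\label{eq:rows}
\P[G]=\E\Bigl[\ind_F\prod_{m=1}^n t_mW_m\e^{-t_mW_m}\Bigr].
\end{equation}

\medskip\noindent\emph{By columns.} Leave $y_h$ blank if column $h$ is zero. Give it colour $j\le k$ if $y_h\in D_j$ and column $h$ is the indicator vector of $B_j$. Give it colour $k+1$ in all other cases. The columns are conditionally independent, so this is a colouring as in Lemma~\ref{lem:col}, with
\[
r_j=\ind_{D_j}\,\e^{-f}\prod_{m\in B_j}t_mw_m\quad(j\le k),\qquad \sum_{j=1}^{k+1}r_j=1-\e^{-f}.
\]
The integral $\int(1-\e^{-f})\,\dd\nu$ is finite, since by \eqref{eq:laplace} it equals $-\log\E[\e^{-\sum_mt_mW_m}]$. As $B_1,\ldots,B_k$ partition the rows, $G$ is exactly the event $\{L_1=\cdots=L_k=1,\ L_{k+1}=0\}$. Hence
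\begin{equation}\label{eq:cols}
\P[G]=\e^{-\lambda_{k+1}}\prod_{j=1}^k\lambda_j\e^{-\lambda_j}
=\e^{-\int(1-\e^{-f})\,\dd\nu}\prod_{j=1}^k\int_{D_j}\e^{-f}\prod_{m\in B_j}t_mw_m\,\dd\nu .
\end{equation}
Equating \eqref{eq:rows} and \eqref{eq:cols} and cancelling $t_1\cdots t_n$ gives \eqref{eq:key}. \qed

\subsection{Proof of Proposition \ref{pr:main}}\label{app:main}

Fix $(\bi,\bl)$, and let $\zeta_j$ be the label it prescribes for $B_j$. Apply Proposition~\ref{pr:key} with $D_j=\{\zeta_j\}\times\R^+$, so that $F=F_{\bi,\bl}$. Choose $t_m=u/n_1$ for $m\in I_1$ and $t_m=v/n_2$ for $m\in I_2$, where $u,v>0$. Then $f(a,s)=\gamma_as$ with $(\gamma_0,\gamma_1,\gamma_2)=(u+v,u,v)$, and $w_m(a,s)=s$ on $D_j$ for $m\in B_j$. Thus \eqref{eq:key} reads
\[
\E\bigl[\ind_{F_{\bi,\bl}}\,T_1^{n_1}T_2^{n_2}\,\e^{-uT_1-vT_2}\bigr]
=\e^{-cz[\psi(u)+\psi(v)]-c(1-z)\psi(u+v)}\prod_{j=1}^kc_{\zeta_j}\,\tau_{|B_j|}(\gamma_{\zeta_j}).
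\]
Multiply by $u^{n_1-1}v^{n_2-1}/\{\Gamma(n_1)\Gamma(n_2)\}$ and integrate over $u,v>0$. By Tonelli's theorem and the gamma integral
\[
\int_0^\infty T_i^{n_i}u^{n_i-1}\e^{-uT_i}\,\dd u=\Gamma(n_i),
\]
the left-hand side becomes $\P[F_{\bi,\bl}]$. On the right-hand side, the arguments $\gamma_{\zeta_j}$ are $u+i_jv$, $l_ju+v$ and $u+v$ for the blocks of types (a), (b) and (c), respectively, while
\[
\prod_{j=1}^kc_{\zeta_j}=c^k(1-z)^{k_0+|\bi|+|\bl|}z^{k_1+k_2-|\bi|-|\bl|}.
\]
So $\P[F_{\bi,\bl}]$ is the corresponding term of \eqref{eq:peppf}, and summing over $(\bi,\bl)$ proves the formula.

Finally, $F_{\bi,\bl}$ is determined by $(\by,H_1,\ldots,H_n)$. On this event the distinct values are the terms of the independent i.i.d.\ sequence $(x_h)$ at $k$ distinct indices, so they are i.i.d.\ from $P_0$. \qed

\end{document}
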